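\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Complexifying by patching]{Complexifying a Morse function by patching Liouville forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From a self-indexing Morse function $f\colon N\to\R$ with at most four suitably
placed critical values, Johns constructed an exact symplectic manifold $M$ and a
collection of Lagrangian spheres in it. He proved that the Lefschetz fibration
$\pi\colon E\to\C$ determined by these data contains $N$ as an exact Lagrangian
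submanifold, with $\pi|_N=f$. We give a short proof which treats all cases at
once. The Liouville form of $E$ is patched together from local forms that already
vanish on $N$, and no monodromy has to be computed. We also prove that the
inclusion $N\subset E$ is a homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Near a critical point, a Lefschetz fibration is the complexification of a Morse
function. One would like a global version of this statement, in which the fiber
and the vanishing spheres are read off from a handle decomposition. Johns
\cite{J} proposed such a description for a class of Morse functions $f$ on a
closed manifold $N$. His fiber $M$ is the disk cotangent bundle of a level set
with some handles attached, and it contains a Lagrangian sphere $L_p$ for each
critical point $p$. We recall these data in \S\ref{fiber}. The purpose of this
paper is to give a simpler proof of his main result.

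\begin{thmA}
Let $N$ be a closed manifold and $f\colon N\to\R$ a self-indexing Morse function
whose set of critical values is $\{0,n\}$, $\{0,n,2n\}$ or $\{0,n,n+1,2n+1\}$.
Let $(M,\{L_p\})$ be the data associated with $f$ and a Morse--Smale metric, and
let $\pi\colon E\to\C$ be the symplectic Lefschetz fibration with fiber $M$ and
vanishing spheres $L_p$. Then there is an exact Lagrangian embedding
$\iota\colon N\to E$ such that
\begin{itemize}
\item $\Crit(\pi)=\iota(\Crit(f))$;
\item $\pi(\iota(N))$ is a closed interval in $\R$;
\item $\pi\circ\iota=f$.
\end{itemize}
Moreover, $\iota$ is a homotopy equivalence.
\end{thmA}

This is proved below as Theorem \ref{main} and Proposition \ref{homotopy}. For
the last assertion, \cite{J} gives a sketch that $E$ and $N$ have the same
homotopy type.

\begin{remark}
A fiber and a collection of parametrized vanishing spheres, given up to
Hamiltonian isotopy, determine a Lefschetz fibration up to deformation
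\cite[\S16e]{S08}. As in \cite{J}, Theorem A concerns a suitable member of this
deformation class. The parametrizations of the spheres belonging to maxima and
minima are left implicit in \cite{J}. We use the ones given by Morse charts.
\end{remark}

The closest later work is that of Giroux \cite{G}, who extends an arbitrary Morse
function to a Lefschetz fibration on $T^*N$ itself. He constructs a Lyapunov
function, homogeneous at infinity, for the Hamiltonian lift of the gradient. The
fiber and the vanishing spheres are then analyzed afterwards, whereas in Theorem
A they are prescribed. Lee \cite{Lee} obtains Lefschetz fibrations on $T^*N$ from
Weinstein handle decompositions. For the related problem of finding a pencil or
fibration in which a given Lagrangian lies over an arc, see \cite{AMP,BRW}. We
use none of these results, and we do not identify $E$ with $T^*N$.

\subsection{Overview}

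The proof in \cite{J} builds fibrations with twisted copies of $M$ as fibers,
flattens their connections, and forms their fiber connected sum. It then computes
the parallel transport maps to find the vanishing spheres, and recognizes $N$ as
a union of handles. Two observations replace these steps.

The first is that a convex combination of $1$-forms vanishing on $N$ still
vanishes on $N$. If the forms induce the same symplectic structure on the fibers,
so does the combination. Thus $E$ need only be glued as a smooth family of exact
symplectic manifolds. A partition of unity then supplies a global Liouville form
for which $N$ is exact Lagrangian.

The second is that the vanishing spheres do not depend on the connection, up to
Hamiltonian isotopy. We glue $E$ so that it is a product with fiber $M$ over a
slit plane, and $L_p$ visibly shrinks to the critical point $p$. The embedding of
$N$ is given by a formula, and maxima and minima are treated like all other
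critical points.

Several ingredients are borrowed. The local model and its trivialization are
Seidel's \cite[Lemma 1.10]{S03}, and patching over the base is Thurston's method
\cite{T}. The use of a real subspace of the local model as a handle of $N$ is due
to Johns. So is the fact that a half turn around a critical value produces a
Lagrangian surgery, which also appears in \cite[\S1]{G}. From \cite{J} we take as
input only the definition of $(M,\{L_p\})$.

\subsection{Organization}
\begin{itemize}
\item[\S\ref{fiber}] recalls the fiber and its spheres, and fixes notation.
\item[\S\ref{local}] contains the calculation in the local model.
\item[\S\ref{total}] constructs $\pi\colon E\to\C$.
\item[\S\ref{vanishing}] identifies its vanishing spheres.
\item[\S\ref{embedding}] constructs $N\subset E$ and proves Theorem A.
\end{itemize}

\section{The regular fiber $M$ and its Lagrangian spheres}\label{fiber}

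\subsection{The cotangent bundle of the sphere}

Put $d=\dim N$ and let $S\subset\R^d$ be the unit sphere. Write
\[
T=T^*S=\{(u,v)\in\R^d\times\R^d: |u|=1,\ u\cdot v=0\},\qquad \lambda=v\cdot du,
\]
and $T_r=\{|v|<r\}$. On $T\setminus S$ put $\zeta=u-iv/|v|\in\C^d$. The
normalized geodesic flow $\sigma_\alpha$ fixes $|v|$ and multiplies $\zeta$ by
$e^{i\alpha}$. It is the Hamiltonian flow of $|v|$, and it preserves $\lambda$.

Given $r>0$, let $h$ be any smooth even function with $h(s)=s/2$ for $s\ge r/2$.
Let $\tau_\alpha$ be the Hamiltonian flow of the smooth function $h(|v|)$ on $T$.
It fixes $S$ pointwise, preserves $|v|$, and equals $\sigma_{\alpha/2}$ where
$|v|\ge r/2$. By Cartan's formula,
\begin{equation}\label{exact}
\tau_\alpha^*\lambda=\lambda+\alpha\,dH,\qquad H=|v|\,h'(|v|)-h(|v|),
\end{equation}
and $H=0$ where $|v|\ge r/2$.

\subsection{Morse charts}

Let $b=1/2$ in the first two cases of Theorem A and $b=n+1/2$ in the third. Put
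$Q=f^{-1}(b)$. We call the critical values $0$ and $d$ \emph{extreme} and the
others \emph{middle}, and likewise for critical points. There is at most one
middle value on each side of $b$.

Fix a critical value $c$ and let $\eps=\pm1$ be the sign of $c-b$. Let $J_c$ be
the largest open interval containing $c$ and no other critical value. The
component of $J_c\setminus\{c\}$ facing $b$ is the \emph{near side}, and the
other is the \emph{far side}. The gradient flow identifies all level sets on the
near side with one manifold $Q_c$, and all those on the far side with a manifold
$Q'_c$. We write $[x]$ for the point of $Q_c$ or $Q_c'$ on the trajectory of $x$.

Near a critical point $p\in f^{-1}(c)$ choose coordinates
$x=(x',x'')\in\R^k\times\R^{d-k}$ with
\begin{equation}\label{morse}
f=c-\eps\,(|x'|^2-|x''|^2).
\end{equation}
If $c$ is extreme then $k=d$. We take the metric to be Euclidean near $p$, so
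that the trajectories are the curves $s\mapsto(e^{-s}x',e^{s}x'')$. Each of them
with $|x'||x''|<r$ meets the ball $|x|^2<2r$ in a connected arc. For small $r$ we
can therefore extend the chart along trajectories, keeping \eqref{morse}, to the
whole region
\[
U_p=\{x: |x'||x''|<r,\ \ c-\eps(|x'|^2-|x''|^2)\in J_c\}
\]
(compare \cite[Theorem 3.13]{M}). The $U_p$ with $f(p)=c$ are disjoint open
subsets of $f^{-1}(J_c)$. Every trajectory in $f^{-1}(J_c)$ runs across all of
$J_c$, except those contained in $\{x'=0\}\cup\{x''=0\}\subset U_p$ for some $p$.

Let
\[
\Lambda_p=\{(u,v)\in T_r: u\in\R^k\times0,\ v\in0\times\R^{d-k}\}.
\]
This is the conormal disk bundle of $S^{k-1}\subset S$. The \emph{framed
attaching sphere} of $p$ is the embedding
\[
\chi_p\colon\Lambda_p\to Q_c,\qquad
\chi_p\big(x'/|x'|,\ |x'|\,x''\big)=[x]\quad(x\in U_p,\ x'\ne0).
\]
Put $K_p=\chi_p(S^{k-1})$. For extreme $p$ we have $\Lambda_p=S$, and the $K_p$
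with $f(p)=c$ make up all of $Q_c$.

In \cite{J} the framed attaching spheres are specified up to isotopy, and there
is no loss in taking them to be the $\chi_p$. Indeed, making the metric Euclidean
near the critical points changes them by an isotopy. Any isotopy of the spheres
coming from one side of $Q$ can in turn be realized by altering the gradient
field on that side \cite[Lemma 4.7]{M}.

\subsection{The fiber and the middle spheres}

The Liouville domain $(M,\theta)$ of \cite[\S\S2--3]{J} is obtained from
$D(T^*Q)$ by attaching, for each middle critical point $p$, a Morse--Bott
Weinstein handle along the unit conormal bundle of $K_p$. The Morse--Smale
condition makes these unit conormal bundles disjoint. The sphere $L_p$ is the
union of the conormal disk bundle of $K_p$ and the core $D^k\times S^{d-k-1}$ of
the handle. Part of the data is a symplectic embedding
$\phi_p\colon T_r\to\operatorname{int}M$ with $\phi_p(S)=L_p$ which extends the
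framing. We need only the following features of this definition.
\begin{itemize}
\item[(F1)] $\theta$ vanishes on $Q$ and on each $L_p$.
\item[(F2)] $\phi_p=\chi_p$ on $\Lambda_p$.
\item[(F3)] $L_p\cap Q=K_p$, and $L_p\cap L_{p'}=K_p\cap K_{p'}$ for $p\neq p'$.
\item[(F4)] The inclusion $Q\cup\bigcup L_p\subset M$ is a homotopy equivalence.
\end{itemize}
Here (F1) holds because the Liouville field is tangent to the zero section, the
conormal bundles and the cores. Property (F4) holds because the handles retract
to their cores. By (F2) and (F3), for small $r$ the sets $\phi_p(T_r)$ with the
same value $f(p)$ are disjoint, and $\phi_p^{-1}(Q)=\Lambda_p$.

\subsection{Lagrangian surgery and the extreme spheres}

We now define Lagrangian embeddings $e_c\colon Q_c\to M$ and
$e'_c\colon Q_c'\to M$. If $b\in J_c$, then $Q_c=Q$ and $e_c$ is the inclusion.
For a middle value $c$ and $x$ on the far side, set
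\begin{equation}\label{surgery}
e'_c[x]=\begin{cases}
e_c[x], & x\notin\bigcup_{f(p)=c} U_p,\\[2pt]
\phi_p\,\tau_{\eps\pi}\big(-\eps x''/|x''|,\ \eps|x''|\,x'\big), & x\in U_p.
\end{cases}
\end{equation}
When $|x'||x''|\ge r/2$ we have $\tau_{\eps\pi}=\sigma_{\eps\pi/2}$, and the
second line becomes $\phi_p(x'/|x'|,|x'|x'')=e_c[x]$. So $e'_c$ is a smooth
Lagrangian embedding. Its image is obtained from $Q$ by replacing $\Lambda_p$
with the image under $\tau_{\eps\pi}$ of the conormal disk bundle of the
complementary sphere $S^{d-k-1}\subset S$. This is the Lagrangian surgery of $Q$
with the spheres $L_p$ defined in \cite[\S2.2]{J}, with the profile and signs
used in \cite[\S\S5.1, 9]{J}.

If an extreme value $c$ is separated from $b$ by a middle value $\bar c$, then
$Q_c=Q'_{\bar c}$ and we put $e_c=e'_{\bar c}$. For every extreme $c$, the
manifold $Q'_c$ is empty.

The sphere $L_p$ of an extreme point $p\in f^{-1}(c)$ is $e_c(K_p)$, parametrized
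by $e_c\circ\chi_p$. By Weinstein's neighborhood theorem we extend this
parametrization to a symplectic embedding
$\phi_p\colon T_r\to\operatorname{int}M$. The radius $r$ and the function $h$ may
depend on $c$. For every critical value $c$, middle or extreme, we now have:
\begin{equation}\label{A}
\begin{gathered}
\text{the sets $\phi_p(T_r)$ with $f(p)=c$ are disjoint,}\\
\phi_p^{-1}(e_c(Q_c))=\Lambda_p,\qquad
\phi_p=e_c\circ\chi_p\ \text{ on }\Lambda_p.
\end{gathered}
\end{equation}
We take $r$ so small that this also holds for the radius $2r$.

Write $\theta'\sim\theta$ if $\theta'-\theta$ is the differential of a function
on $M$ vanishing near $\partial M$.

\begin{lemma}\label{primitive}
For each critical value $c$ there is a form $\theta_c\sim\theta$ such that
$e_c^*\theta_c=0$ and $\phi_p^*\theta_c=\lambda$ on $T_r$ for all critical points
$p\in f^{-1}(c)$. In particular, all the $L_p$ are exact.
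\end{lemma}

\begin{proof}
Suppose the spheres $L_p$ with $f(p)=c$ are known to be exact. Then
$\phi_p^*\theta-\lambda=dF_p$ on $T_{2r}$ for some function $F_p$. Choose a
cutoff function $\kappa$ equal to $1$ on $T_r$ and compactly supported in
$T_{2r}$, and put
\[
\theta_c=\theta-\sum_{f(p)=c} d\big((\kappa F_p)\circ\phi_p^{-1}\big).
\]
Then $\phi_p^*\theta_c=\lambda$ on $T_r$.

If $c$ is middle, the supposition holds by (F1). Moreover $F_p$ is constant on
the connected set $S\cup\Lambda_p$, and we take the constant to be zero. Then
$\theta_c$ vanishes on $Q$. By \eqref{exact} and \eqref{surgery},
$(e'_c)^*\theta_c$ is the differential of the function which equals $\eps\pi H$
in the charts and zero elsewhere. So $e_c'$ is exact.

The supposition therefore holds for extreme $c$ as well. In that case $e_c(Q_c)$
is the union of the spheres $\phi_p(S)$, so $e_c^*\theta_c=0$ follows from
$\phi_p^*\theta_c=\lambda$.
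\end{proof}

\section{Lefschetz fibrations and the local model}\label{local}

\subsection{Conventions}\label{conventions}

Following \cite{S03}, an \emph{exact Lefschetz fibration} is a proper map
$\pi\colon E\to\C$ together with a $1$-form $\Theta$ satisfying three conditions.
\begin{itemize}
\item At regular points, $d\Theta$ is nondegenerate on $\ker d\pi$.
\item Near each critical point there are complex coordinates in which $\pi$ is
holomorphic with nondegenerate Hessian and $d\Theta$ is K\"ahler.
\item Near $\partial E$, the fibration is the product of $\C$ with a collar of
$\partial M$, and $\Theta$ is pulled back from that collar.
\end{itemize}
As in \cite{J}, a fiber may contain several critical points. The
$d\Theta$-orthogonal complement of $\ker d\pi$ is a connection, whose parallel
transport maps are exact symplectomorphisms.

To make the total space symplectic one adds a form from the base. Let
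$\eta=A(|t|^2)\im(\bar t\,dt)$, where $t$ is the coordinate on $\C$ and $A$ is
positive and increasing. On horizontal planes, $d\Theta$ is a multiple of the
area form of $\C$. This multiple is positive near the critical points, hence
bounded below over compact sets. So $d(\Theta+\pi^*\eta)$ is symplectic if $A$ is
large enough, and the fiberwise forms and the connection are unchanged. Note that
\emph{$\eta$ pulls back to zero on $\R$}.

\subsection{The local model}

On $\C^d$ put
\[
q(z)=z_1^2+\dots+z_d^2,\qquad \lambda_0=\tfrac12\im(\bar z\cdot dz),\qquad
\mu(z)=\tfrac12\sqrt{|z|^4-|q(z)|^2},
\]
and let $\Sigma=\mu^{-1}(0)$. For $s>0$ and $\alpha\in\R$ define
$P_{s,\alpha}\colon T\to\C^d$ by
\[
P_{s,\alpha}(u,v)=e^{i\alpha/2}(au-iv/a),\qquad
\text{where $a>0$ and } a^2-|v|^2/a^2=s .
\]
Given a splitting $\R^d=\R^k\times\R^{d-k}$, put $j(x)=(x',-ix'')\in\C^d$. Then
\[
q(j(x))=|x'|^2-|x''|^2,\qquad \mu(j(x))=|x'||x''|,\qquad j^*\lambda_0=0 .
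\]

\begin{lemma}\label{model}
\leavevmode
\begin{enumerate}
\item[(a)] $P_{s,\alpha}$ is a diffeomorphism onto $q^{-1}(se^{i\alpha})$. It
pulls back $\lambda_0$ to $\lambda$ and $\mu$ to $|v|$.
\item[(b)] There is a diffeomorphism
$\C\times(T\setminus S)\to\C^d\setminus\Sigma$, written $(w,y)\mapsto\Psi_w(y)$,
such that $\Psi_{se^{i\alpha}}=P_{s,\alpha}\circ\sigma_{-\alpha/2}$. Each
$\Psi_w$ pulls back $q$ to $w$, $\lambda_0$ to $\lambda$, and $\mu$ to $|v|$.
\item[(c)] Let $w=|x'|^2-|x''|^2$ and $\eps=\pm1$. Then
\begin{align}
j(x)&=\Psi_w\big(x'/|x'|,\ |x'|x''\big)&&\text{if $x'\neq0$ and $x''\ne0$,}
\label{c1}\\
j(x)&=P_{w,0}\big(x'/|x'|,\ |x'|x''\big)&&\text{if $w>0$,}\label{c2}\\
j(x)&=P_{-w,\eps\pi}\big(-\eps x''/|x''|,\ \eps|x''|x'\big)&&\text{if $w<0$.}
\label{c3}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Multiplication by $e^{i\alpha/2}$ preserves $\lambda_0$ and $\mu$, so we may
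take $\alpha=0$. The equation $q(X+iY)=s$ says that $X\cdot Y=0$ and
$|X|^2-|Y|^2=s$. Hence $X+iY\mapsto(X/|X|,-|X|Y)$ is inverse to $P_{s,0}$. On this
fiber $\lambda_0=-Y\cdot dX=v\cdot du$ and $\mu=|X||Y|=|v|$.

(b) Put $m=a+|v|/a$. Then $s/m=a-|v|/a$, so
$au-iv/a=\frac12(m\zeta+s\bar\zeta/m)$. Replacing $\zeta$ by
$e^{-i\alpha/2}\zeta$ and multiplying by $e^{i\alpha/2}$ gives, for
$w=se^{i\alpha}$,
\[
\Psi_w(u,v)=\frac12\Big(m\zeta+\frac{w}{m}\,\bar\zeta\Big),\qquad
m^2=2|v|+\sqrt{|w|^2+4|v|^2}.
\]
This formula is smooth for all $w\in\C$ and $v\neq0$. At $w=0$ it gives
$\Psi_0=|v|^{1/2}\zeta$, a diffeomorphism onto $q^{-1}(0)\setminus\{0\}$. Thus
$\Psi$ is a diffeomorphism on each fiber. Since $q$ is a submersion away from
$0$, it is a diffeomorphism. The pullback identities follow from (a) for
$w\neq0$, and by continuity for $w=0$.

(c) Substitute $m=|x'|+|x''|$ for \eqref{c1}, $a=|x'|$ for \eqref{c2}, and
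$a=|x''|$ for \eqref{c3}.
\end{proof}

\section{Construction of $\pi\colon E\to\C$}\label{total}

\subsection{One critical value}

Fix a critical value $c$, and let $p$ range over the critical points in
$f^{-1}(c)$. For each $p$ take a copy $B_p$ of $\{\mu<r\}\subset\C^d$. Define
\[
E_c=\Big(\C\times\big(M\setminus\textstyle\bigcup_p L_p\big)\Big)\ \cup\
\bigsqcup_p B_p ,
\]
where $(c-\eps w,\phi_p(y))$ is identified with $\Psi_w(y)\in B_p$ for $w\in\C$
and $y\in T_r\setminus S$. The function $\mu$ separates the points of $\Sigma$
from those of the product piece, so $E_c$ is Hausdorff. Let
$\pi_c\colon E_c\to\C$ be the projection on the product piece and $c-\eps q$ on
$B_p$. It is proper because $|z|^4=|q|^2+4\mu^2$. Its critical points are the
origins of the $B_p$.

The product piece carries the form $\theta_c$, and $B_p$ carries $\lambda_0$. By
Lemmas \ref{primitive} and \ref{model}(b), the two forms agree along the fibers
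where both are defined. Let $\rho$ be a function of $\mu$ which equals $1$ near
$\mu=0$ and vanishes for $\mu\ge r/2$. Extend it by zero to $E_c$, and put
\[
\Theta_c=\rho\,\lambda_0+(1-\rho)\,\theta_c .
\]
Along the fibers, $\Theta_c$ still agrees with $\lambda_0$ on $B_p$ and with
$\theta_c$ on the product piece.

Next we trivialize $E_c$ away from the upward ray $c+i[0,\infty)$. Write a point
off this ray as $t=c-\eps se^{i\alpha}$, with $s>0$ and with $\alpha$ continuous
and zero on the near side. Then $\alpha=\eps\pi$ on the far side. Define
$G_{c,t}\colon M\to\pi_c^{-1}(t)$ by
\begin{equation}\label{G}
\begin{aligned}
G_{c,t}(y)&=(t,y)&&\text{for } y\notin\textstyle\bigcup_p\phi_p(T_r),\\
G_{c,t}(\phi_p(y))&=P_{s,\alpha}(\tau_{-\alpha}y)\in B_p&&\text{for } y\in T_r .
\end{aligned}
\end{equation}
Where $|v|\ge r/2$, the second line equals $\Psi_{se^{i\alpha}}(y)$, which is
identified with $(t,\phi_p(y))$. So $G_{c,t}$ is a diffeomorphism, depending
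smoothly on $t$. By \eqref{exact} and Lemma \ref{model}(a),
\begin{equation}\label{Gexact}
G_{c,t}^*\Theta_c=\theta_c-\alpha\,dH\sim\theta ,
\end{equation}
where $H$ is transported by the $\phi_p$ and extended by zero.

\subsection{All critical values}

The strips $J_c+i\R$ cover $\C$, and only consecutive strips overlap. Restrict
each $E_c$ to its strip. Over the overlap of the strips of $c$ and $\tilde c$,
which misses both upward rays, identify $G_{c,t}(y)$ with $G_{\tilde c,t}(y)$.
This gives a proper map $\pi\colon E\to\C$. It comes with a smooth trivialization
$G_t\colon M\to\pi^{-1}(t)$ over the slit plane
\[
\Omega=\C\setminus\textstyle\bigcup_c\big(c+i[0,\infty)\big).
\]
Choose a partition of unity $\{\beta_c\}$ on $\R$ subordinate to $\{J_c\}$, and
put
\[
\Theta=\sum_c\beta_c(\re\pi)\,\Theta_c .
\]
The coefficients are constant on each fiber, so \eqref{Gexact} gives
$G_t^*\Theta\sim\theta$ for $t\in\Omega$. Over a neighborhood of the line
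$\re t=c$ we have $\Theta=\Theta_c$. Hence $d\Theta$ is nondegenerate on the
fibers at all regular points, and $\Theta=\lambda_0$ near the critical points.
Near $\partial E$ the gluing maps are the identity and $\Theta=\theta$.

Thus $(E,\pi,\Theta)$ is an exact Lefschetz fibration, and $G_b$ is an exact
symplectomorphism from $M$ to its fiber over $b$. We make $E$ symplectic with the
Liouville form $\Theta+\pi^*\eta$ of \S\ref{conventions}.

\section{Identifying the vanishing spheres}\label{vanishing}

Choose a distinguished system of vanishing paths $\gamma_c$ from $b$ to the
critical values, running through the lower half plane and straight near $c$. Up
to homotopy these are the paths of \cite[\S\S7, 9]{J}.

\begin{lemma}\label{spheres}
The vanishing sphere of the origin of $B_p$ along $\gamma_{f(p)}$ is Hamiltonian
isotopic, as a parametrized sphere, to $G_b\circ\phi_p|_S$.
\end{lemma}

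\begin{proof}
Let $c=f(p)$. For $t\ne c$ on $\gamma_c$, the map $V_t=G_t\circ\phi_p|_S$ is an
exact Lagrangian embedding in $\pi^{-1}(t)$, because $L_p$ is exact and
$G_t^*\Theta\sim\theta$. For $t$ near $c$, formula \eqref{G} gives
\[
V_t(u)=\sqrt s\,e^{i\alpha/2}u\in B_p ,
\]
with $\alpha$ constant. Near the origin the connection is that of
$(\C^d,q,\lambda_0)$, whose horizontal space at $z$ is $\C\bar z$. So the rays
$s\mapsto\sqrt s\,e^{i\alpha/2}u$ are horizontal. Hence, for $t$ near $c$, $V_t$
is the parametrized vanishing sphere of the remaining segment of $\gamma_c$.

Now carry each $V_t$ back to $\pi^{-1}(b)$ by parallel transport along
$\gamma_c$. This is an isotopy of exact Lagrangian embeddings from $V_b$ to the
vanishing sphere. Such an isotopy extends to a Hamiltonian one.
\end{proof}

The isotopy moves all the spheres with the same critical value simultaneously,
keeping them disjoint. So $\pi\colon E\to\C$ is the Lefschetz fibration with
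fiber $M$ and vanishing spheres $L_p$.

\begin{remark}
One can even make the vanishing spheres equal to the $L_p$. Add to $\Theta$ a
term $F\,d\ell$, where $\ell$ is a coordinate along $\gamma_c$ and $F$ is
supported over a small disk in the open lower half plane. This changes the
transport along $\gamma_c$ by any desired Hamiltonian diffeomorphism supported in
the interior of the fiber, and changes nothing over $\R$.
\end{remark}

\section{Construction of $N\subset E$}\label{embedding}

\begin{thm}\label{main}
There is an exact Lagrangian embedding $\iota\colon N\to E$ with
$\pi\circ\iota=f$ and $\Crit(\pi)=\iota(\Crit(f))$. In particular
$\pi(\iota(N))=[0,d]$.
\end{thm}

\begin{proof}
For each critical value $c$ define $\iota_c\colon f^{-1}(J_c)\to E_c$ by
\[
\iota_c(x)=\begin{cases}
j(x)\in B_p, & \text{if } x\in U_p \text{ with } f(p)=c,\\
\big(f(x),\,e_c[x]\big), & \text{if the trajectory of $x$ runs across $J_c$.}
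\end{cases}
\]
The two cases describe open sets which cover $f^{-1}(J_c)$. In the second case
$[x]$ lies in no $K_p$, so $e_c[x]$ lies in no $L_p$ by \eqref{A}. On the overlap
we have $e_c[x]=\phi_p(x'/|x'|,|x'|x'')$, and the two formulas agree by
\eqref{morse} and \eqref{c1}.

Both formulas define immersions with $\pi_c\circ\iota_c=f$. The second is
injective and takes values in the product piece. The points to which it does not
apply are mapped injectively into the sets $\Sigma\subset B_p$. So $\iota_c$ is
injective.

By \eqref{A}, $\iota_c^{-1}(B_p)=U_p$, and $\iota_c^*\lambda_0=j^*\lambda_0=0$
there. On the preimage of the product piece, $\iota_c^*\theta_c=0$ by Lemma
\ref{primitive}. Therefore
\[
\iota_c^*\Theta_c=0 .
\]

It remains to see that the maps $\iota_c$ fit together. We claim that
\[
\iota_c(x)=\begin{cases}
G_{c,f(x)}(e_c[x])&\text{on the near side,}\\
G_{c,f(x)}(e'_c[x])&\text{on the far side.}
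\end{cases}
\]
Outside the $U_p$ this is the first line of \eqref{G}. Inside $U_p$, on the near
side, $\alpha=0$ and the claim is \eqref{c2}. On the far side $\alpha=\eps\pi$, so
the factor $\tau_{\eps\pi}$ in \eqref{surgery} cancels the factor
$\tau_{-\alpha}$ in \eqref{G}, and the claim is \eqref{c3}.

Over an interval between consecutive critical values, the two end points
prescribe the same embedding of the level set in $M$. It is the inclusion of $Q$
if the interval contains $b$, and it is $e_c=e'_{\bar c}$ otherwise. So the
$\iota_c$ define an injective immersion $\iota\colon N\to E$ with
$\pi\circ\iota=f$. It is an embedding because $N$ is compact. Finally,
\[
\iota^*(\Theta+\pi^*\eta)=\sum_c\beta_c(f)\,\iota_c^*\Theta_c+f^*\eta=0
\]
and $\dim E=2d$, so $\iota$ is exact Lagrangian. It sends $p$ to the origin of
$B_p$, and these origins are all the critical points of $\pi$. Every component of
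$N$ has a minimum and a maximum, so $f(N)=[0,d]$.
\end{proof}

\begin{prop}\label{homotopy}
The embedding $\iota$ is a homotopy equivalence.
\end{prop}

\begin{proof}
Regard $N$ as a subset of $E$, and $M$ as the fiber over $b$. We use two standard
facts about Lefschetz fibrations (see \cite[\S5]{La}). First, the inclusion of
$\pi^{-1}([0,d])$ in $E$ is a homotopy equivalence. Second, when a real interval
$I\ni b$ is enlarged to contain one more critical value $c$, the homotopy type of
$\pi^{-1}(I)$ changes by the attachment of the thimbles over the near side.

We compute these thimbles with the connection of $\Theta_c$, which is the
standard one near $\Sigma$. The thimble $\Delta_p$ is then a round ball in
$\R^d\subset B_p$. By Morse theory, $f^{-1}(I)$ changes at the same time by the
attachment of the disks
\[
D_p=\Delta_p\cap N=\Delta_p\cap(\R^k\times0).
\]

Let $I\subset(0,d)$ be a compact interval whose interior contains $b$ and the
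middle values. For middle $p$, take $\Delta_p$ over the segment from $b$ to
$f(p)$, so that $\partial\Delta_p=L_p$ and $\partial D_p=K_p$. With unions taken
over the middle points, consider
\[
Q\cup\bigcup D_p\ \subset\ Q\cup\bigcup\Delta_p\ \subset\
M\cup\bigcup\Delta_p\ \subset\ \pi^{-1}(I).
\]
The first inclusion is a homotopy equivalence: $\Delta_p$ deformation retracts to
$D_p$, and by (F3) it meets $Q$ and the other thimbles only inside $D_p$. The
second is a homotopy equivalence by (F4), and the third by the facts just
recalled. Since $Q\cup\bigcup D_p\subset f^{-1}(I)$ is also a homotopy
equivalence, so is $f^{-1}(I)\subset\pi^{-1}(I)$.

For an extreme point we have $k=d$, so $D_p=\Delta_p$. Hence $N$ and $E$ are
obtained, up to homotopy, by attaching the same disks to $f^{-1}(I)$ and to
$\pi^{-1}(I)$. The proposition follows.
\end{proof}

Lemma \ref{spheres}, Theorem \ref{main} and Proposition \ref{homotopy} together
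prove Theorem A.

\end{document}
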